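\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of uniqueness at small voltage\\ for the MEMS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives a short proof that, under geometric conditions on the smooth
bounded domain $\Omega\subset\R^N$, $N\ge 2$, the problem
$$
\left\{\begin{array}{ll}
-\Delta u=\dfrac{\lambda f(x)}{(1-u)^2} & \hbox{in }\Omega,\\[2mm]
0<u<1 & \hbox{in }\Omega,\\
u=0 & \hbox{on }\partial\Omega
\end{array}\right. \eqno (S)_{\lambda,f}
$$
has exactly one solution $u\in C^2(\Omega)\cap C(\bar\Omega)$ when $\lambda>0$ is
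small. In the modeling of electrostatic MEMS, $u$ is the deflection of a membrane
attracted by a plate at height $1$, $\lambda$ measures the voltage, and $f$ is the
permittivity profile \cite{PB}. For small $\lambda$ there is a minimal solution
close to $0$ \cite{GG}. The difficulty is to exclude solutions that almost touch
the plate.

\medskip\noindent
Guo and Wei did this for radial solutions \cite{GWA} and for symmetric planar
domains \cite{GWB}. The general result is due to Esposito and Ghoussoub. It
involves Schaaf's constant \cite{Sc}
$$
M(\Omega)=\inf_h\ \sup_{x\in\Omega,\ |\xi|=1}\langle Dh(x)\xi,\xi\rangle ,
$$
where $h$ ranges over the fields in $C^1(\bar\Omega;\R^N)$ with $\dv h\equiv 1$
and $\langle h,\nu\rangle\ge 0$ on $\partial\Omega$, and $\nu$ is the outer unit
normal.

\medskip\noindent{\bf Theorem A \cite[Section 3]{EG}} {\em Let $f(x)=|x|^\alpha$,
$\alpha\ge0$. For small $\lambda>0$, problem $(S)_{\lambda,f}$ has no solution
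besides the minimal one in each of the following cases:
\begin{enumerate}
\item $N\ge3$ and $\Omega$ is star-shaped with respect to $0$;
\item $M(\Omega)<\frac12$, and either $N\ge3$ or $\alpha>0$;
\item $N=2$, $\alpha=0$, and $\Omega$ is strictly convex or symmetric.
\end{enumerate}}

\noindent
In case 3, ``symmetric'' is understood in the sense of the moving plane method:
$\Omega$ is symmetric about two orthogonal axes and convex in their directions.
Both kinds of domain in case 3 are strictly star-shaped, a fact on which the proof
in \cite{EG} relies. In particular they are simply connected.

\medskip\noindent
The proof in \cite{EG} follows the method of Schmitt \cite{Sm} and Schaaf
\cite{Sc}, which was later streamlined for $N\ge3$ by Dolbeault and Sta\'nczy
\cite{DS} and adapted to nonlocal problems in \cite{CF}. One subtracts the minimal
solution and applies a Pohozaev identity to the difference. This produces an
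$x$-dependent nonlinearity, whose primitive and its $x$-gradient are estimated
separately near and away from the singularity. Case 2 also uses Hardy's inequality
and a propagation argument. Case 3 needs a different proof, based on a lemma of
Schaaf about the shape of the minimal solution.

\medskip\noindent
We shall instead truncate the nonlinearity at $u=\frac12$ and subtract from $u$
the potential of its own truncated right-hand side. The source term of the
remainder lives only where the remainder is at least $\frac14$. In Section 2 we
show that, because of this, a Rellich inequality and one application of H\"older's
inequality force the remainder to vanish. No property of the minimal branch is
used. In Section 3 we check the Rellich inequality. It holds in the plane too,
{\em provided the vector field is allowed to depend on the function being
estimated}. Thus one estimate gives all three cases of Theorem A. It also gives
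more, since case 3 extends to every simply connected domain and every
$\alpha\ge0$. The bifurcation results of \cite[Section 2]{EG} are independent of
Theorem A and are not discussed here.

\medskip\noindent
The use of Rellich--Pohozaev identities for uniqueness, and of the fields defining
$M(\Omega)$, comes from the works just quoted. Splitting a solution by splitting
its right-hand side is a familiar device; see for instance \cite{BM}. The complex
form of the identity in the plane, through the Hopf differential, is classical (see
\cite{Be}), and the Riemann map is combined with Pohozaev's identity in \cite{Ba}.
The function $\psi$ in the proof of Theorem \ref{plane} is the Teichm\"uller form
of the Hopf differential. We have not seen these ingredients combined as below. We
have not been able to consult \cite{YZ}, which also treats the planar problem, and
so claim no priority for the statement of Theorem \ref{plane}.

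\section{A truncated problem and a uniqueness criterion}

From now on the profile is any function of the form
\begin{equation}\label{f}
f=\rho^2,\qquad 0\le\rho\in W^{1,q}(\Omega),\quad \rho\not\equiv0,
\qquad\hbox{for some } q\in(N,\infty).
\end{equation}
This includes $f=|x|^\alpha$ for every $\alpha\ge0$. Indeed, if $\alpha>0$ then
$|\nabla\rho|=\frac\alpha2|x|^{\frac\alpha2-1}$ belongs to $L^q(\Omega)$ for $q>N$
close to $N$. Recall that $W^{1,q}(\Omega)$ is an algebra and embeds in
$C^{0,1-N/q}(\bar\Omega)$.

We use the standard linear estimate \cite[Theorem 9.15 and Lemma 9.17]{GT}: the
inverse $G$ of $-\Delta$ with zero boundary values is a bounded operator
\begin{equation}\label{G}
G:L^q(\Omega)\longrightarrow W^{2,q}(\Omega)\subset C^1(\bar\Omega).
\end{equation}
Let $X$ be the space of functions in $W^{2,q}(\Omega)$ that vanish on
$\partial\Omega$. A solution of $(S)_{\lambda,f}$ has $\max u<1$, hence a bounded
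right-hand side, and so it belongs to $X$.

The geometry will enter only through the following property of $\Omega$.

\medskip\noindent{\bf (R)} {\em There is a constant $K$ such that for each
$v\in X$ one can find $h\in W^{1,q}(\Omega;\R^N)$ with}
$$
\|h\|_{W^{1,q}}\le K\qquad\hbox{\em and}\qquad
\int_\Omega|\nabla v|^2\,dx\le\int_\Omega\Delta v\,\langle h,\nabla v\rangle\,dx .
$$

\begin{theorem}\label{crit}
Assume (\ref{f}) and {\rm (R)}. Then $(S)_{\lambda,f}$ has exactly one solution
for all sufficiently small $\lambda>0$.
\end{theorem}

\begin{proof}
Constants $C$ depend only on $\Omega$, $\rho$, $q$ and $K$. For
$u\in C(\bar\Omega)$ put
$$
Tu=\lambda\,G\Big(\frac{f}{(1-\min\{u,\frac12\})^2}\Big).
$$
The truncated nonlinearity is bounded and Lipschitz, so (\ref{G}) gives
$$
\|Tu\|_{C^1}\le C\lambda,\qquad
\|Tu_1-Tu_2\|_\infty\le C\lambda\|u_1-u_2\|_\infty .
$$
For small $\lambda$, therefore, $\|Tu\|_\infty\le\frac14$ for all $u$, and $T$ has
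a unique fixed point $u_\lambda$. It is $C^2$ in $\Omega$ by interior regularity
and positive by the strong maximum principle, so it solves $(S)_{\lambda,f}$. It
remains to prove that {\em every solution is a fixed point of $T$}.

\medskip
Let $u$ be a solution and set $v=u-Tu\in X$. Then
$$
-\Delta v=m:=\lambda f\gamma(u)\ge 0,\qquad\hbox{where}\quad
\gamma(s)=\Big(\frac1{(1-s)^2}-4\Big)^+ .
$$
Wherever $m\ne0$ we have $u>\frac12$, and hence $v\ge\frac14$. Thus
\begin{equation}\label{mass}
E:=\int_\Omega|\nabla v|^2\,dx=\int_\Omega mv\,dx\ge\frac14\int_\Omega m\,dx .
\end{equation}
Let $\Gamma(s)=\int_0^s\gamma$. Then $0\le\Gamma(s)\le(\frac1{1-s}-2)^+$. Since
$(a-2)^2\le a^2-4$ for $a\ge2$, we have $\Gamma^2\le\gamma$, and consequently
\begin{equation}\label{point}
\lambda\rho\,\Gamma(u)\le\sqrt{\lambda m}\le4|v|\sqrt{\lambda m}
\qquad\hbox{in }\Omega .
\end{equation}

Take the field $h$ that (R) provides for $v$. Write $\nabla v=\nabla u-\nabla Tu$
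and integrate by parts, noting that $\Gamma(u)\in C^1_c(\Omega)$ and
$m\nabla u=\lambda f\,\nabla\Gamma(u)$. We get
\begin{equation}\label{main}
E\le-\int_\Omega m\langle h,\nabla v\rangle\,dx
=\lambda\int_\Omega\Gamma(u)\dv(fh)\,dx
+\int_\Omega m\langle h,\nabla Tu\rangle\,dx .
\end{equation}
The last integral is at most $C\lambda E$, by (\ref{mass}) and
$|h|\,|\nabla Tu|\le C\lambda$. For the other one, $\dv(fh)=\rho\, b$, where
$b=\rho\dv h+2\langle h,\nabla\rho\rangle$ satisfies $\|b\|_q\le C$. Define $r$ by
$\frac12+\frac1q+\frac1r=1$. Since $q>N$, Sobolev's inequality gives
$\|v\|_r\le C\sqrt E$. By (\ref{point}), H\"older's inequality and (\ref{mass}),
$$
\lambda\int_\Omega\Gamma(u)\,\rho\,|b|\,dx
\le4\sqrt\lambda\,\Big(\int_\Omega m\,dx\Big)^{1/2}\|b\|_q\,\|v\|_r
\le C\sqrt\lambda\,E .
$$
Hence $E\le C(\sqrt\lambda+\lambda)E$. For small $\lambda$ this forces $E=0$, that
is, $u=Tu$.
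\end{proof}

\section{Uniqueness in star-shaped domains and in the plane}

To verify (R) we use Rellich's identity \cite{Re} for a general vector field, as
in \cite{PS}. Set
$$
Q_h(\xi)=\tfrac12(\dv h)|\xi|^2-\langle Dh\,\xi,\xi\rangle .
$$

\begin{proposition}\label{rellich}
If $v\in X$, $h\in W^{1,q}(\Omega;\R^N)$ and $\langle h,\nu\rangle\ge0$ on
$\partial\Omega$, then
$$
\int_\Omega Q_h(\nabla v)\,dx\le\int_\Omega\Delta v\,\langle h,\nabla v\rangle\,dx .
$$
\end{proposition}

\begin{proof}
The field $Y=\langle h,\nabla v\rangle\nabla v-\frac12|\nabla v|^2h$ lies in
$W^{1,q}$, and $\dv Y=\Delta v\,\langle h,\nabla v\rangle-Q_h(\nabla v)$. On
$\partial\Omega$ the gradient of $v$ is normal, so
$\langle Y,\nu\rangle=\frac12|\nabla v|^2\langle h,\nu\rangle\ge0$. Apply the
divergence theorem.
\end{proof}

The first application contains cases 1 and 2 of Theorem A.

\begin{theorem}\label{star}
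Let $f$ satisfy (\ref{f}). Suppose that $\Omega$ is star-shaped and $N\ge3$ or,
more generally, that $M(\Omega)<\frac12$. Then $(S)_{\lambda,f}$ has exactly one
solution for small $\lambda>0$.
\end{theorem}

\begin{proof}
If $\Omega$ is star-shaped with respect to $x_0$, the field $(x-x_0)/N$ shows that
$M(\Omega)\le\frac1N$. If $M(\Omega)<\frac12$, then by definition there are
$\kappa>0$ and $h\in C^1(\bar\Omega;\R^N)$ with $\langle h,\nu\rangle\ge0$ and
$Q_h(\xi)\ge\kappa|\xi|^2$. By Proposition \ref{rellich}, (R) holds with the single
field $h/\kappa$, and Theorem \ref{crit} applies.
\end{proof}

\begin{remark}
Taking the trace of $Dh$ shows that $M(\Omega)\ge\frac1N$ for every domain. The
hypothesis $M(\Omega)<\frac12$ is therefore never met when $N=2$. The planar
problem with $\alpha>0$ is covered by the next theorem instead.
\end{remark}

In the plane the form $Q_h$ has trace zero, so it is never positive definite. But
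(R) only needs it to be positive in the one direction $\nabla v(x)$, and this can
be arranged. The resulting theorem contains case 3 of Theorem A.

\begin{theorem}\label{plane}
Let $f$ satisfy (\ref{f}) and let $\Omega\subset\R^2$ be simply connected. Then
$(S)_{\lambda,f}$ has exactly one solution for small $\lambda>0$.
\end{theorem}

\begin{proof}
Identify $\R^2$ with $\C$. Then $Dh\,\xi=h_z\,\xi+h_{\bar z}\,\bar\xi$ and
$\dv h=2\operatorname{Re}h_z$, so
\begin{equation}\label{Q}
Q_h(\xi)=-\operatorname{Re}\big(h_{\bar z}\,\bar\xi^{\,2}\big).
\end{equation}
Fix a holomorphic $h_0\in C^1(\bar\Omega)$ with $\langle h_0,\nu\rangle\ge1$ on
$\partial\Omega$. If $\Omega$ is strictly star-shaped about $z_0$, as in Theorem A,
take a large multiple of $z-z_0$. In general, take a large multiple of
$\varphi/\varphi'$, where $\varphi$ maps $\Omega$ conformally onto the unit disc.
By the Kellogg--Warschawski theorem \cite[Theorems 3.5 and 3.6]{Po}, $\varphi$ is
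smooth on $\bar\Omega$ with $\varphi'\ne0$ there, and
$\varphi/\varphi'=\nu/|\varphi'|$ on $\partial\Omega$.

Given $v\in X$, write $\xi=v_x+iv_y$ for its gradient. Put $\psi=\xi^2/|\xi|^2$,
with $\psi=0$ where $\xi=0$, and let $h_1=4\,\partial_z(G\psi)$. Then
$(h_1)_{\bar z}=\Delta G\psi=-\psi$. Since $|\psi|\le1$, (\ref{G}) gives
$\|h_1\|_{W^{1,q}}+\|h_1\|_\infty\le C_1$, with $C_1$ independent of $v$. The field
$$
h=h_1+C_1h_0
$$
is thus bounded in $W^{1,q}$ independently of $v$, and it satisfies
$\langle h,\nu\rangle\ge0$ on $\partial\Omega$. Moreover $h_{\bar z}=-\psi$, so
$Q_h(\nabla v)=|\nabla v|^2$ by (\ref{Q}). Proposition \ref{rellich} now gives (R),
and Theorem \ref{crit} applies.
\end{proof}

\begin{remark}
Simple connectivity cannot just be dropped, even for very symmetric domains. On a
planar annulus, $(S)_{\lambda,1}$ has two radial solutions for small $\lambda$
\cite{FZ}.
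\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba} L. Battaglia, {\em Uniform bounds for solutions to elliptic problems
on simply connected planar domains}, arXiv:1809.05684.

\bibitem{Be} F. Bethuel, {\em Asymptotics for two-dimensional vectorial
Allen--Cahn systems}, arXiv:2003.10189.

\bibitem{BM} H. Brezis and F. Merle, {\em Uniform estimates and blow-up behavior
for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial
Differential Equations 16 (1991), 1223--1253.

\bibitem{CF} C. Cowan and M. Fazly, {\em Uniqueness of solutions for a nonlocal
elliptic eigenvalue problem}, arXiv:1109.5146.

\bibitem{DS} J. Dolbeault and R. Sta\'nczy, {\em Non-existence and uniqueness
results for supercritical semilinear elliptic equations}, Ann. Henri Poincar\'e 10
(2010), 1311--1333; arXiv:0901.0224.

\bibitem{EG} P. Esposito and N. Ghoussoub, {\em Uniqueness of solutions for an
elliptic equation modeling MEMS}, Methods Appl. Anal. 15 (2008), 341--354;
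arXiv:0810.1257.

\bibitem{FZ} P. Feng and Z. Zhou, {\em Multiplicity and symmetry breaking for
positive radial solutions of semilinear elliptic equations modelling MEMS on
annular domains}, Electron. J. Differential Equations 2005, No. 146, 1--14.

\bibitem{GG} N. Ghoussoub and Y. Guo, {\em On the partial differential equations
of electrostatic MEMS devices: stationary case}, SIAM J. Math. Anal. 38 (2007),
1423--1449.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\em Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GWA} Z. Guo and J. Wei, {\em Infinitely many turning points for an
elliptic problem with a singular non-linearity}, J. London Math. Soc. 78 (2008),
21--35.

\bibitem{GWB} Z. Guo and J. Wei, {\em Asymptotic behavior of touch-down solutions
and global bifurcations for an elliptic problem with a singular nonlinearity},
Commun. Pure Appl. Anal. 7 (2008), 765--786.

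\bibitem{PB} J. A. Pelesko and D. H. Bernstein, {\em Modeling MEMS and NEMS},
Chapman \& Hall/CRC, 2003.

\bibitem{Po} Ch. Pommerenke, {\em Boundary Behaviour of Conformal Maps},
Springer, 1992.

\bibitem{PS} P. Pucci and J. Serrin, {\em A general variational identity},
Indiana Univ. Math. J. 35 (1986), 681--703.

\bibitem{Re} F. Rellich, {\em Darstellung der Eigenwerte von
$\Delta u+\lambda u=0$ durch ein Randintegral}, Math. Z. 46 (1940), 635--636.

\bibitem{Sc} R. Schaaf, {\em Uniqueness for semilinear elliptic problems:
supercritical growth and domain geometry}, Adv. Differential Equations 5 (2000),
1201--1220.

\bibitem{Sm} K. Schmitt, {\em Positive solutions of semilinear elliptic boundary
value problems}, in Topological Methods in Differential Equations and Inclusions,
Kluwer, 1995, 447--500.

\bibitem{YZ} D. Ye and F. Zhou, {\em On a general family of nonautonomous elliptic
and parabolic equations}, Calc. Var. Partial Differential Equations 37 (2010),
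259--274.

\end{thebibliography}

\end{document}
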